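\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=60pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{itemsep=0.1cm,label=\upshape(\alph*)}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pa}{{}^p a}
\newcommand{\pba}{{}^p\bar a}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bi}{\mathbf{i}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\coker}{coker}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
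\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\begin{document}
\title{Torsion grows wild}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which primes occur as torsion on a single, typical Schubert variety in a flag variety of classical type and rank $n$.
We prove that almost every intersection cohomology sheaf has $p$-torsion in its stalks or costalks, and that almost every indecomposable parity sheaf fails to be perverse, for all primes $p\leq\exp(n^{1/2-o(1)})$ at once.
For all such primes above the Coxeter number, Lusztig's character formula fails for almost every simple module around the Steinberg weight.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Many basic unknowns of modular representation theory, among them the characters of the simple modules of a reductive group, can be read off from sheaves on flag varieties.
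Kazhdan--Lusztig polynomials give the right answer as long as the relevant integral intersection cohomology sheaves have no $p$-torsion in their stalks or costalks (`(co)stalks' for short).
Given a Schubert variety and a prime, one would therefore like to know whether to expect torsion.

\medskip

Two theorems say that torsion is abundant, in two different senses.
Williamson's torsion explosion \cite{Wi-explosion,Wi-geometric} shows that torsion primes grow at least exponentially in the rank $n$, but it does so on carefully engineered Schubert varieties.
Baine--Tubbenhauer's torsion proliferation \cite{BT} shows that almost every Schubert variety has $p$-torsion, but it does so for a fixed prime $p$.
Their argument finds a known example from $\Sn_m$ as a block of a random Weyl group element, which requires $m!$ to be at most about $n$.
Even for examples with $m=O(\log p)$ this reaches only $p\leq n^{o(1)}$, far below the Coxeter number, where Lusztig's conjecture begins.
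It thus remained possible that large torsion is confined to rare Schubert varieties, and that Lusztig's character formula is correct for most simple modules.

\medskip

We show that neither is the case.
Let $\{G_n\}$ be a tower of classical groups, where $G_n$ has rank $n$ and Weyl group $W_n$.
Let $\IC_x^{\Z}$ be the integral intersection cohomology sheaf on the Schubert variety indexed by $x\in W_n$; further notation is in Section~\ref{S:Soil}.
Put
\[
\Xi(n)=\exp\bigl(\sqrt n/(\log n)^{C}\bigr),
\]
where $C$ is a sufficiently large absolute constant.
Our first main result is:

\begin{Theorem}\label{T:Torsion}
For any tower of classical groups,
\[
\lim_{n\to\infty}
\frac{|\{x\in W_n\mid \text{the (co)stalks of $\IC_x^{\Z}$ have $p$-torsion for every prime $p\leq\Xi(n)$}\}|}{|W_n|}=1 .
\]
The complementary density is at most $\exp(-c\log^2n)$ for some $c>0$ and all large $n$.
\end{Theorem}

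So a torsion explosion, of stretched exponential size, takes place on almost every individual Schubert variety, and it misses no prime in its range.

\medskip

The absence of $p$-torsion means that the parity sheaf $\E_x$ is a simple perverse sheaf.
Our second result strengthens the first: in the same range $\E_x$ is typically not perverse at all.

\begin{Theorem}\label{T:Perverse}
For any tower of classical groups,
\[
\lim_{n\to\infty}
\frac{|\{x\in W_n\mid \text{$\E_x$ is not perverse in any characteristic $0<p\leq\Xi(n)$}\}|}{|W_n|}=1 ,
\]
with the same bound on the complementary density.
\end{Theorem}

For one fixed prime this is the second main theorem of \cite{BT}.
For large primes even the existence of such sheaves seems to be new: the examples of Libedinsky--Williamson \cite{LW} have $p=2$, and those of McNamara \cite{McN} live in $\Sn_{5p}$.
Ours live in $\Sn_N$ with $N=O(\log p)$.

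\medskip

Our third result concerns representations.
Consider the simply connected group of the same type as $G_n$ in characteristic $p>h$, where $h$ is the Coxeter number.
Soergel's subquotient of its representations around the Steinberg weight \cite{So} has simple objects $L_x$ and standard objects $M_x$ of highest weight $(p-1)\rho+x\rho$, for $x\in W_n$.
Lusztig's conjecture predicts that $[M_y:L_x]$ is the value at $1$ of the Kazhdan--Lusztig polynomial $h_{y,x}$.
Inverting this matrix expresses each class $[L_x]$ in terms of the $[M_y]$, and we call this expression \emph{Lusztig's formula for $L_x$}.

\begin{Theorem}\label{T:Lusztig}
For any tower of classical groups,
\[
\lim_{n\to\infty}
\frac{|\{x\in W_n\mid \text{Lusztig's formula for $L_x$ is false for every prime $h<p\leq\Xi(n)$}\}|}{|W_n|}=1 ,
\]
with the same bound on the complementary density.
\end{Theorem}

Thus, in this range, the counterexamples to Lusztig's conjecture are the rule.

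\medskip

The proofs are geometric, combinatorial and probabilistic, in this order.
A random permutation contains no long prescribed block, so we need examples which can be stretched to fit it.
We first construct, for each prime $p$, an example made of $O(\log p)$ bounded pieces joined in a row.
We then show that one can graft into each joint \emph{any} permutation whose Robinson--Schensted shape has its first two rows equal, without changing the decomposition number.
Finally, we show that a random permutation contains every row of up to $n^{1/2-o(1)}$ bounded pieces, separated by stretches of noise of exactly this kind.

Several ingredients come from earlier work.
Computing intersection forms as Euler classes is Williamson's method \cite{Wi-geometric}, and products of matrices in $SL_2(\Z)$ already appear in \cite{Wi-explosion} and its appendix.
Our resolutions are close to those of McNamara \cite{McN} and to Nakajima's varieties for bipartite quivers \cite{Na}.
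A row of tiles with a two-state transfer matrix is used for $\mu$-coefficients in \cite{GLTV}.
Grafting rests on Jensen's theorem on star operations \cite{Je}; see \cite{LM} for a related use of cells.
The stretches of noise are found along a competition interface in the sense of Ferrari--Pimentel \cite{FP}, which we control by a version of Newman's straightness argument \cite{Ne}.

\section{The soil}\label{S:Soil}

Here we set up notation, list the results we quote, and isolate three operations on pairs of permutations.

\medskip

Let $G$ be a complex classical group with opposite Borel subgroups $B,B_-$ and Weyl group $W$, whose longest element is $w_\circ$.
The indecomposable parity sheaves $\E_x$ on $G/B$ in characteristic $p$ \cite{JMW} give the $p$-Kazhdan--Lusztig polynomials ${}^ph_{y,x}$ and the basis
\[
{}^pb_x=\sum_{y\leq x}\pa_{y,x}\,b_y,\qquad \pa_{y,x}\in\Z_{\geq0}[v,v^{-1}],\qquad \pa_{x,x}=1,
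\]
where $\{b_y\}$ is the Kazhdan--Lusztig basis.
The $\pa_{y,x}$ are unchanged if both indices are inverted or, in type $A$, conjugated by $w_\circ$; see \cite{JW}.
We use the following facts.

\begin{enumerate}[label=\upshape(F\arabic*)]
\item\label{F:criteria} The (co)stalks of $\IC_x^{\Z}$ have $p$-torsion if and only if $\pa_{y,x}\neq0$ for some $y<x$. The sheaf $\E_x$ is perverse if and only if all $\pa_{y,x}$ lie in $\Z$ \cite[\S2]{BT}.
\item\label{F:interval} Interval pattern embeddings \cite{WY,Woo} of Bruhat intervals of a symmetric group preserve the $\pa_{y,x}$. In particular, if $\Sn_m\subseteq W$ is a standard parabolic subgroup, $x,y\in\Sn_m$, and $z$ is minimal in $\Sn_mz$, then $\pa_{yz,xz}=\pa_{y,x}$ \cite[\S4]{BT}.
\item\label{F:star} If $x,y\in\Sn_N$ are in the domain of the same right star operation $*$, then $\pa_{y^*,x^*}=\pa_{y,x}$ \cite[Corollary 4.7]{Je}.
\item\label{F:AR} For $GL_N$, the simple perverse sheaf $\IC_y^{\F_p}$ has multiplicity ${}^ph_{w_\circ z,w_\circ y}(1)$ in the standard perverse sheaf indexed by $z$ \cite[\S2.5]{AR}. Comparing with characteristic $0$, and identifying Grothendieck groups via standard objects, gives
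$[\IC_x^{\Q}]=\sum_y\pa_{w_\circ x,w_\circ y}(1)\,[\IC_y^{\F_p}]$.
\item\label{F:Soergel} For $p>h$ we have $[M_y:L_x]={}^ph_{y,x}(1)$, computed for the Langlands dual group; see \cite{So} and \cite[\S2.6]{AR}.
\end{enumerate}

We draw $u\in\Sn_N$ as the set of points $(i,u(i))$, and call $i$ a position and $u(i)$ a value or entry.
Conversely, a finite set of points with distinct coordinates determines a permutation, its \emph{pattern}.
Put $r_u(i,j)=|\{a\leq i\mid u(a)\leq j\}|$, so that $u\leq w$ if and only if $r_u\geq r_w$.
The direct sum $u\oplus u'$ has $u'$ drawn to the north-east of $u$.
For $u,w\in\Sn_N$ we put
\[
\pba_{u,w}=\pa_{w_\circ w,\,w_\circ u}.
\]
We write $(u,w)\approx(u',w')$ if $\pa_{u,w}=\pa_{u',w'}$ and $\pba_{u,w}=\pba_{u',w'}$ for all primes $p$.
The two pairs may lie in different symmetric groups.

We write $P$ and $Q$ for the insertion and recording tableaux of a word, and use standard facts about them \cite{Fu,Ha}.
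If the shape is $\lambda$, then $\lambda_1$ is the length of a longest increasing subsequence, and $\lambda_1+\lambda_2$ is the largest size of a union of two increasing subsequences.
Knuth equivalence survives restriction to an interval of values.
The shape of any factor of a word is determined by $Q$.
The row reading words of two tableaux of the same shape have the same $Q$.

\begin{Lemma}\label{L:Rules}
Let $u,w\in\Sn_N$. Then $(u,w)\approx(u',w')$ in each of the following cases.
\begin{enumerate}
\item $(u',w')=(u^{-1},w^{-1})$.
\item We have $u(i)=w(i)=j$ and $r_u(i,j)=r_w(i,j)$, and $u',w'$ are obtained by deleting the point $(i,j)$.
\item The factors of $u$ and $w$ on some interval of positions have the same recording tableau, and $u',w'$ are obtained by replacing them by Knuth equivalent factors which again have a common recording tableau.
\end{enumerate}
\end{Lemma}

\begin{proof}
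Part (a) follows from the symmetries above.
In (b), the array $r_u-r_w$ arises from $r_{u'}-r_{w'}$ by repeating a row and a column.
So $u\leq w$ if and only if $u'\leq w'$, and we may assume both.
Since $r_u=r_w$ on $\{i-1,i\}\times\{j-1,j\}$, every $z\in[u,w]$ has $z(i)=j$, and deleting this point is an isomorphism $[u,w]\to[u',w']$.
This is an interval pattern embedding, and it remains one after multiplying by $w_\circ$. Now apply \ref{F:interval}.

For (c), right star operations are the elementary Knuth moves, and they commute with $u\mapsto w_\circ u$.
Whether a move applies to a word, and its effect on $Q$, depend only on $Q$.
So a sequence of moves taking $u$ to $u'$ also takes $w$ to $w'$, and \ref{F:star} applies.
\end{proof}

\section{Hardier seeds}\label{S:Seeds}

In this section we attach a pair of permutations $u\leq w$ to a weighted tree.
We then choose trees for which the decomposition numbers are governed by products of $2\times2$ matrices.

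\medskip

A \emph{caterpillar} is a tree whose edges are numbered $1,2,\dots$ so that the edges at each vertex $\alpha$ form an interval $[s_\alpha,t_\alpha]$.
Consecutive edges then share a vertex.
Call the vertices alternately \emph{upper} and \emph{lower}, and write $\alpha\sim\beta$ for adjacency.
Fix integers $0<n_\alpha\leq N_\alpha$ with $n_\alpha\leq\sum_{\beta\sim\alpha}n_\beta$, and put $N=\sum N_\alpha$.
For each vertex draw an increasing \emph{cluster} of $N_\alpha$ points very close to
\[
(s_\alpha-\tfrac12,\,t_\alpha+\tfrac12)\ \text{ if $\alpha$ is upper},\qquad
(t_\alpha+\tfrac12,\,s_\alpha-\tfrac12)\ \text{ if $\alpha$ is lower}.
\]
No two of these centres share a coordinate.
Let $w\in\Sn_N$ be the resulting pattern.
Its inversions are the pairs of points in adjacent clusters, with the upper point to the north-west.

Let $V_\alpha\subseteq\C^N$ be spanned by the basis vectors indexed by the values in the cluster $\alpha$.
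Sending $\xi$ to the flag of $(1+\xi)w$ identifies the Schubert cell $S=BwB/B$ of $GL_N$ with
\[
S=\bigoplus_{\alpha\sim\beta,\ \alpha\text{ upper}}\Hom(V_\alpha,V_\beta).
\]
Let $\xi_\alpha$ be the part of $\xi$ leaving or entering $V_\alpha$.
The cell $S$ is a transversal slice to the opposite cell $B_-wB/B$, and $U=B_-\cdot S$ is an open union of opposite cells.
We write $X^z$ for the closure of $B_-zB/B$, and $\E^z$, $\IC^z$ for the corresponding sheaves.
Their decomposition numbers are the $\pba$.

For $c\in\Z^2$, let $F_c$ be the member of a flag $F$ whose dimension is the number of points left of $c$.
Let $E_c$ be spanned by the basis vectors of the points above $c$.
On the opposite cell indexed by $z$, the dimension of $F_c/(F_c\cap E_c)$ is $r_z(c)$, where $z$ is drawn with the same sets of coordinates as $w$.
On $S$, column operations give
\begin{equation}\label{E:Rank}
\dim F_c/(F_c\cap E_c)=r_w(c)+\rank\xi_c,
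\end{equation}
where $\xi_c$ is the block of $\xi$ from the upper points north-west of $c$ to the lower points south-east of $c$.
For $\alpha$ upper and $c=(s_\alpha,t_\alpha)$ we get $F_c\cap E_c=\ker\xi_\alpha$.
For $\alpha$ lower and $c=(t_\alpha,s_\alpha)$ we get $\C^N/(F_c+E_c)=\coker\xi_\alpha$.

Let $\widetilde X$ be the variety of flags $F\in U$ together with, for each $\alpha$ and the point $c$ just named,
\begin{itemize}
\item a subspace of $F_c\cap E_c$ of dimension $N_\alpha-n_\alpha$, if $\alpha$ is upper;
\item a subspace containing $F_c+E_c$ of codimension $N_\alpha-n_\alpha$, if $\alpha$ is lower.
\end{itemize}
The projection $f\colon\widetilde X\to U$ is proper and $B_-$-equivariant.
Over $S$, we are choosing an $n_\alpha$-dimensional quotient of each upper $V_\alpha$ and an $n_\alpha$-dimensional subspace of each lower $V_\alpha$, through which $\xi$ must factor.
So $Z=f^{-1}(S)$ is the total space of the bundle $\bigoplus_{\alpha\sim\beta}\cT_\alpha\otimes\cT_\beta$ over $\prod_\alpha\Gr(n_\alpha,N_\alpha)$.
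Here $\cT_\alpha$ is the tautological subbundle, and we dualise $V_\alpha$ for upper $\alpha$.
By equivariance, $\widetilde X$ is smooth and irreducible.
Its image is therefore $X^u\cap U$ for a unique $u\leq w$, and $f$ is birational onto it because $\xi_\alpha$ has generic rank $n_\alpha$ on $Z$.
By \eqref{E:Rank},
\begin{equation}\label{E:u}
r_u(c)-r_w(c)=\text{the generic rank of $\xi_c$ on $Z$}.
\end{equation}
Moreover, $u$ increases on the positions of each cluster.
Indeed, the conditions defining $\widetilde X$ cut out a closed subset of $G/B$ which is pulled back from the corresponding partial flag variety, and $X^u$ is an irreducible component of it.

For $\bk=(k_\alpha)$ with $0\leq k_\alpha\leq n_\alpha$, put
\[
q(\bk)=\sum_\alpha k_\alpha\Bigl(k_\alpha-N_\alpha+\sum_{\beta\sim\alpha}n_\beta\Bigr)-\sum_{\text{edges }\alpha\beta}k_\alpha k_\beta .
\]

\begin{Lemma}\label{L:Forms}
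Let $\xi\in f(Z)$. Put $k_\alpha=n_\alpha-\rank\xi_\alpha$ and $h_\alpha=\sum_{\beta\sim\alpha}\rank\xi_\beta-\rank\xi_\alpha\geq0$.
\begin{enumerate}
\item The fibre $f^{-1}(\xi)$ is $Y=\prod_\alpha\Gr(k_\alpha,N_\alpha-n_\alpha+k_\alpha)$. In terms of the tautological bundles of $Y$, the bundle
$\cN_\xi=\bigoplus_{\alpha\sim\beta}\cT_\alpha\otimes\cT_\beta\oplus\bigoplus_\alpha\cT_\alpha^{\oplus h_\alpha}$
has rank $\dim Y+q(\bk)$.
\item The opposite cell through $\xi$ has codimension at least $2\dim Y+q(\bk)$ in $X^u$, with equality if $\xi=0$.
\item The intersection form of $f$ at this cell is zero if the inequality is strict. Otherwise it is the form $(\gamma,\gamma')\mapsto\int_Y\gamma\gamma'e(\cN_\xi)$ on $H^*(Y,\Z)$. In particular, it is zero if $q(\bk)>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) is immediate from the description of $Z$.
The ranks of the $\xi_\alpha$ are constant on the intersection of $S$ with an opposite cell.
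The set of $\xi$ with the given ranks lies in the image of the analogue of $Z$ for the weights $n_\alpha-k_\alpha$.
That analogue has dimension $\dim Z-2\dim Y-q(\bk)$, which gives (b).

Let $\nu$ be the normal bundle of $Y$ in the preimage of a normal slice to the cell.
Since $Y$ is smooth, the intersection form is $\int_Y\gamma\gamma'e(\nu)$; see \cite[\S3]{Wi-geometric}.
We compute $\nu$ in $K$-theory, modulo trivial bundles.
The tautological bundle of $\Gr(n_\alpha,N_\alpha)$ restricts to $\cT_\alpha$ plus a trivial bundle of rank $n_\alpha-k_\alpha$.
The normal bundle of $\Gr(k_\alpha,N_\alpha-n_\alpha+k_\alpha)$ in $\Gr(n_\alpha,N_\alpha)$ is $n_\alpha-k_\alpha$ copies of the quotient bundle, so it has class $-(n_\alpha-k_\alpha)\cT_\alpha$.
Adding the restriction of the bundle $Z$ shows that $\nu$ and $\cN_\xi$ have the same Chern classes.
By (b), $\rank\nu\geq\rank\cN_\xi$, and (c) follows.
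\end{proof}

The fibres of $f$ have no odd cohomology, so $f_*\Bbbk[\dim\widetilde X]$ is a parity complex for any field $\Bbbk$, with character independent of $\Bbbk$.
It is a sum of shifts of the $\E^z|_U$, and the multiplicities are the ranks over $\Bbbk$ of the intersection forms \cite[\S\S2--3]{JMW}.
We record the consequence:
\begin{equation}\label{E:Criterion}
\parbox{0.85\textwidth}{If all forms at non-open cells vanish modulo $p$, then $f_*\F_p[\dim\widetilde X]=\E^u|_U$, and $\pba_{u,w}$ is the graded multiplicity of $\IC^w$ in $f_*\Q[\dim\widetilde X]$.}
\end{equation}

We now choose the caterpillars.
They consist of a path, the \emph{spine}, and of leaves with $(n_\alpha,N_\alpha)=(1,2)$.
Spine vertices are of three kinds:
\[
\mathsf P:\ (2,4)\text{ with no leaves},\qquad
\mathsf B:\ (2,5)\text{ with two leaves},\qquad
\mathsf E:\ (2,4)\text{ with two leaves}.
\]
Put $\mathsf T_1=\mathsf{PBPP}$ and $\mathsf T_2=\mathsf{PPBP}$.
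For a word $\bi=(i_1,\dots,i_m)$ in $\{1,2\}$, let $\Gamma_\bi$ be the caterpillar with spine
\[
\mathsf{EP}\mid\mathsf T_{i_1}\mid\mathsf T_{i_2}\mid\dots\mid\mathsf T_{i_m}\mid\mathsf{PE},
\]
whose first vertex is upper and whose edges are numbered from left to right.
The bars indicate the \emph{marked} edges.
Let $\Gamma_\bi^2$ consist of two copies of $\Gamma_\bi$ and one new edge.
This edge joins the last leaf of the first copy to the first leaf of the second, and we raise $N_\alpha$ from $2$ to $3$ at both of its endpoints.
In both trees, each marked edge goes from a lower vertex $\mathsf P$ to an upper vertex $\mathsf P$.
Finally, put
\[
A_1=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad
A_2=\begin{pmatrix}1&1\\1&2\end{pmatrix},\qquad
\kappa_\bi=\begin{pmatrix}1&1\end{pmatrix}A_{i_1}\cdots A_{i_m}\begin{pmatrix}1\\1\end{pmatrix}>0 .
\]

\begin{Proposition}\label{P:Seeds}
Let $p$ be a prime dividing $\kappa_\bi$.
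\begin{enumerate}
\item For the pair attached to $\Gamma_\bi$ we have $\pba_{u,w}=1$ and $\pa_{u,w}\neq0$.
\item For the pair attached to $\Gamma_\bi^2$ we have $\pba_{u,w}\notin\Z$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Completing squares gives
\[
q(\bk)=\frac12\sum_{\text{spine edges }\alpha\beta}(k_\alpha-k_\beta)^2
+\sum_{\text{leaves }\lambda\sim\alpha}\Bigl(k_\lambda-\frac{k_\alpha}2\Bigr)^2
+\frac12\sum_{\alpha\text{ of kind }\mathsf B}k_\alpha(2-k_\alpha).
\]
So $q(\bk)=0$ if $\bk=0$ or $\bk=\bn=(n_\alpha)$, and $q(\bk)\geq1$ otherwise.
By Lemma~\ref{L:Forms}, $f$ is semismall, it is small away from the cell of $w$, and the form at that cell is the $1\times1$ matrix $\int e(\cN_0)$.

Up to sign, this number is the integral of the product over all edges $\alpha\beta$ of $\prod_{a,b}(x_{\alpha,a}+x_{\beta,b})$, where the $x_{\alpha,a}$ are the Chern roots of $\cT_\alpha^*$.
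Write $s_\lambda$ for Schur polynomials in these roots.
Integrating out a leaf gives a factor $s_1$ at its neighbour.
Counting degrees, starting at one end, shows that each spine edge must contribute degree $2$ to each of its endpoints.
That part of its factor is $s_2\otimes s_{11}+s_{11}\otimes s_2$.
In the basis $(s_2,s_{11})$, a spine edge therefore contributes the matrix $\Sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
By Pieri's rule, the vertices $\mathsf P$, $\mathsf B$ and $\mathsf E$ contribute
\[
\Bigl(\int_{\Gr(2,4)}s_\lambda s_\mu\Bigr)=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
\Bigl(\int_{\Gr(2,5)}s_\lambda s_\mu s_1^2\Bigr)=A_1,\qquad
\Bigl(\int_{\Gr(2,4)}s_\lambda s_1^2\Bigr)=\begin{pmatrix}1\\1\end{pmatrix}.
\]
Including the edge preceding it, the tile $\mathsf T_1$ gives $A_1$, and $\mathsf T_2$ gives $\Sigma A_1\Sigma=A_2$.
Hence $\int e(\cN_0)=\pm\kappa_\bi$.

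It follows that $f_*\Q[\dim\widetilde X]=\IC^u\oplus\IC^w$ on $U$, and \eqref{E:Criterion} gives $\pba_{u,w}=1$.
The complex $f_*\F_p[\dim\widetilde X]$ is an indecomposable self-dual perverse sheaf.
Its composition factors are $\IC^u$ once and $\IC^w$ some number $\mu$ of times.
The top cohomology of $f^{-1}(0)$ makes $\IC^w$ a quotient of it, and hence also a subobject.
Indecomposability forces $\mu\geq2$.
Comparing the classes of the two direct images, \ref{F:AR} gives $\pa_{u,w}(1)=\mu-1>0$.

(b) Write $\bk=(\bk',\bk'')$ according to the two copies, and let $\lambda',\lambda''$ be the endpoints of the new edge.
Then $q(\bk)=q(\bk')+q(\bk'')-k_{\lambda'}k_{\lambda''}$, where the first two terms are as in (a).
So $q(\bn)=-1$ and $q\geq0$ elsewhere.
Moreover, if $\bk\neq0$ and $q(\bk)\leq0$, then $\bk'$ or $\bk''$ takes its maximal value.

Suppose that $\bk'$ does.
The factors of $e(\cN_\xi^*)$ which involve the first copy are those from (a), together with one more.
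This is $x_{\lambda'}+x_{\lambda''}$ if $k_{\lambda''}=1$, and $x_{\lambda'}$ if $k_{\lambda''}=0$.
The Grassmannians of the first copy are those from (a), except that the one at $\lambda'$ is now $\mathbb P^2$.
Integrating these factors over them gives $\kappa_\bi$: the term $x_{\lambda'}$ cuts $\mathbb P^2$ down to $\mathbb P^1$, and the term $x_{\lambda''}$ contributes zero for degree reasons.
So $p$ divides $\int_Y\gamma\,e(\cN_\xi)$ for every class $\gamma$ pulled back from the second copy.
The same holds with the copies exchanged.

If $q(\bk)=0$, the form only involves $\gamma\gamma'\in H^0(Y)$.
If $\bk=\bn$, it only involves $\gamma\gamma'\in H^2(Y)$, which is spanned by classes from the two copies.
So \eqref{E:Criterion} applies.
Now $f$ is semismall away from the cell of $w$, but not at that cell.
By the decomposition theorem, $f_*\Q[\dim\widetilde X]$ contains $\IC^w$ with a non-zero shift.
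\end{proof}

\begin{Example}
The empty word gives $\kappa_\bi=2$ and $N=24$, and $\bi=(1,2)$ gives $\kappa_\bi=12$.
The words $(1),(1,1),(1,1,1),\dots$ give the Fibonacci numbers $5,13,34,\dots$.
\end{Example}

\begin{Lemma}\label{L:Primes}
Every prime $p$ divides $\kappa_\bi$ for some word $\bi$ of length $O(\log p)$.
\end{Lemma}

\begin{proof}
The example settles $p=2,3$, so let $p\geq5$.
The matrices $A_1,A_2$ generate the commutator subgroup of $SL_2(\Z)$.
It has finite index and maps onto the perfect group $SL_2(\F_p)$.
By Selberg's theorem, the resulting Cayley graphs form an expander family \cite[Chapter 4]{Lu}.
Since $|DA_i^{-1}\setminus D|=|DA_i\setminus D|$, there is thus $c>0$ such that $|D\cup DA_1\cup DA_2|\geq(1+c)|D|$ whenever $D$ contains at most half of $SL_2(\F_p)$.
So words of length $O(\log p)$ in $A_1,A_2$, without inverses, cover more than half of the group, and words of twice that length cover all of it.
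Choose one which sends $(1,1)$ to $(1,-1)$.
\end{proof}

\section{Grafting}\label{S:Graft}

We now show that the seeds can be cut open at their marked edges, and that a large class of permutations can be inserted there.

\begin{Definition}
A pair $(u,w)$ has a \emph{joint} at $t$ if the following hold.
In both permutations, the entries in positions $\leq t-4$ are at most $t$, and those in positions $>t+4$ exceed $t$.
The eight entries in between, which form the \emph{window}, have pattern $34781256$ in $u$ and $56781234$ in $w$.
\end{Definition}

In each window, exactly the four smallest entries are at most $t$. We call these \emph{low}, and the other four \emph{high}.

\begin{Lemma}\label{L:Joints}
The pairs attached to $\Gamma_\bi$ and $\Gamma_\bi^2$ have a joint for each marked edge.
These joints cut $\{1,\dots,N\}$ into intervals of sizes $12$, $21$ or $26$.
\end{Lemma}

\begin{proof}
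Let $k$ be a marked edge.
Its endpoints have edge intervals $[k-1,k]$ and $[k,k+1]$, so their clusters lie near $(k+\frac12,k-\frac32)$ and $(k-\frac12,k+\frac32)$.
Take the positions of these two clusters as the window, and let $t$ be the number of points below height $k$.
Then $w$ is as required, and $t$ is the sum of the $N_\alpha$ over the vertices before the edge. This gives the sizes.

On the vertical lines through $k-1$, $k$ and $k+1$, the matrix $\xi_c$ is empty unless $c$ is one of
\[
(k-1,k-1),\quad(k,k-1),\quad(k,k),\quad(k,k+1),\quad(k+1,k+1).
\]
At these five points it contains the block of a spine edge and has a single spine vertex on one side, so its generic rank is $2$.
By \eqref{E:u} this determines $r_u$ on the three lines.
As $r_u=r_w$ at $(k\pm1,k)$, the entries of $u$ outside the window are as required.
Taking differences, the first four positions of the window carry two values near height $k-\frac12$ and two near $k+\frac32$.
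The last four carry two near $k-\frac32$ and two near $k+\frac12$.
Since $u$ increases on both clusters, the pattern is $34781256$.
\end{proof}

For a word $\mathsf x$, let $\std(\mathsf x)$ be its standardisation, in which equal letters are numbered from left to right.
We write $\approx$ also for pairs of words of the same content, meaning the relation for their standardisations.

\begin{Lemma}\label{L:Cup}
Let $\mathsf{ps}$ and $\mathsf{p's'}$ be words in $\{1,\dots,K\}$ of the same content.
Suppose that $\mathsf p$ and $\mathsf p'$ have the same length and contain each letter other than $i,i+1$ equally often. Then
\[
(\mathsf{ps},\ \mathsf{p's'})\approx\bigl(\mathsf p\,(i{+}1)\,i\,\mathsf s,\ \ \mathsf p'\,(i{+}1)\,i\,\mathsf s'\bigr).
\]
\end{Lemma}

\begin{proof}
Let $\mathsf d=K\cdots21$.
By Lemma~\ref{L:Rules}(b) we may append $\mathsf d$ to both words.
For every letter $a$, the words $a\mathsf d$ and $\mathsf da$ are Knuth equivalent, and their recording tableaux do not depend on $a$.
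So Lemma~\ref{L:Rules}(c) moves $\mathsf d$ to the left in both words, one letter at a time, until we reach $(\mathsf{pds},\mathsf{p'ds'})$.
Now let $a\neq i,i+1$.
The prefixes $\mathsf p,\mathsf p'$ contain equally many letters equal to $a$, and equally many letters at most $a$.
So the letter $a$ of $\mathsf d$ gives a common point of the two standardisations at which their rank functions agree.
Delete these points using Lemma~\ref{L:Rules}(b).
\end{proof}

\begin{Definition}
A permutation $\sigma$ is \emph{tied} if the first two rows of its shape have the same length $\ell$.
An initial or final interval of positions, or of values, of $\sigma$ is a \emph{margin} if deleting it leaves no increasing subsequence of length $\ell-1$.
\end{Definition}

\begin{Proposition}\label{P:Graft}
Let $(u,w)$ have a joint at $t$, and let $u_-$ and $u_+$ be the patterns of the entries $\leq t$ and $>t$ of $u$.
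Let $\sigma\in\Sn_m$ be tied. Then
\[
(u,w)\approx(u_-\oplus\sigma\oplus u_+,\ w'),
\]
where $w'$ arises from $w$ by adding $m$ to the entries above $t$ and replacing the window by a word $\tau'$ in its eight entries and $t+1,\dots,t+m$.
Identify the positions and values of $\sigma$ with $t+1,\dots,t+m$. For any choice of margins:
\begin{enumerate}
\item each low entry of $\tau'$ lies in the first four positions of $\tau'$ or in the initial margin of positions;
\item each of the first four entries of $\tau'$ is low or lies in the initial margin of values.
\end{enumerate}
The same holds for high entries, the last four positions and the final margins.
\end{Proposition}

\begin{proof}
Let $P_1,P_2,\dots$ be the rows of $P(\sigma)$, written with the values $t+1,\dots,t+m$.
Let $u_1\cdots u_8$ and $w_1\cdots w_8$ be the two windows, with $m$ added to the high entries.
We claim that, up to $\approx$, they may be replaced by
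\begin{equation}\label{E:Windows}
\cdots P_4\,P_3\ (u_1u_2\,P_2\,u_3u_4)\,(u_5u_6\,P_1\,u_7u_8)
\quad\text{and}\quad
\cdots P_4\,P_3\ (P_2\,w_1w_2w_3w_4)\,(w_5w_6w_7w_8\,P_1).
\end{equation}

To see this, divide the positions into runs: the two halves of the window, numbered $i$ and $i+1$, and singletons elsewhere.
Both $u$ and $w$ increase on each run.
So $u^{-1}$ is the standardisation of the word which records, for each value in turn, the run containing it, and likewise for $w^{-1}$.
By the definition of a joint, the prefixes of length $t$ of these two words satisfy the hypothesis of Lemma~\ref{L:Cup}.
Applying that lemma repeatedly, we may insert after these prefixes any balanced bracket word with opening bracket $i+1$ and closing bracket $i$.
List the entries of $P_1$ and $P_2$ in increasing order, and write $i+1$ for those of $P_1$ and $i$ for those of $P_2$.
This is a balanced bracket word because $\sigma$ is tied.
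By Lemma~\ref{L:Rules}(a), we have now inserted $P_1$ and $P_2$ as in \eqref{E:Windows}.
All entries left of the window are at most $t$, so Lemma~\ref{L:Rules}(b) allows us to insert the remaining rows in front of it.
This proves the claim.

Both words in \eqref{E:Windows} are row reading words of tableaux of shape $(\ell+4,\ell+4,|P_3|,\dots)$.
Hence they have the same recording tableau.
The first is Knuth equivalent to
\[
\tau=u_1u_2u_5u_6\ \sigma\ u_3u_4u_7u_8,
\]
which has pattern $3412\oplus\sigma\oplus3412$, since the insertion tableau of a direct sum is obtained by concatenating rows.
Let $\tau'$ be the word which is Knuth equivalent to the second and has $Q(\tau')=Q(\tau)$.
Lemma~\ref{L:Rules}(c) gives the first assertion.

The word $\tau'$ contains two disjoint increasing subsequences of length $\ell+4$.
Deleting the low and high entries leaves a word Knuth equivalent to $\sigma$.
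Deleting the first four and last four positions leaves a word of the same shape as $\sigma$.
Either way, at most $2\ell$ entries of the two subsequences remain.
So every entry considered in (a) or (b) lies on an increasing subsequence of length $\ell+4$.

A low entry has at most three predecessors on it, so it begins an increasing subsequence of length $\ell+1$.
The suffix of $\tau'$ after the initial margin of positions has the same shape as the corresponding suffix of $\tau$.
Its increasing subsequences thus have length at most $(\ell-2)+2$. This proves (a).

The first four entries form a word of shape $(2,2)$.
So each of them has at most one predecessor, and begins an increasing subsequence of length $\ell+3$.
Among the values above the initial margin of values, increasing subsequences have length at most $(\ell-2)+4$. This proves (b).
The other end is symmetric.
\end{proof}

\section{Out in the field}\label{S:Field}

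It remains to find the pieces of a seed inside a random permutation, with tied permutations between them.

\medskip

Let $\Pi$ be a Poisson process of intensity one on $\mathbb R^2$, and let $\Omega=[0,\sqrt n]^2$.
With probability of order $n^{-1/2}$ the square $\Omega$ contains exactly $n$ points, and their pattern is then uniform in $\Sn_n$.
An event is \emph{very likely} if it fails with probability at most $\exp(-c\log^2n)$ for some $c>0$.
Such an event stays very likely after conditioning on $|\Pi\cap\Omega|=n$.
Throughout, $n$ is large and
\[
\Lambda=\lceil\log^2n\rceil,\qquad D=\Lambda^3,\qquad d=30D^2,\qquad J=10Dd .
\]
We order $\mathbb R^2$ coordinatewise, and write $[z,e]$ for the closed box with corners $z\leq e$.
A box $R$ has an area $|R|$, a slope (height over width), and a pattern, namely that of $\Pi\cap R$.
Let $L(R)$ be the length of a longest chain in $\Pi\cap R$.

\begin{Proposition}\label{P:Field}
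Very likely, the following holds simultaneously for all $1\leq k\leq\sqrt n/(\log n)^{651}$ and all permutations $\pi_0,\dots,\pi_k$ of size at most $26$.
There are points $a_0<z_0<a_1<\dots<a_k<z_k$ in $\Omega$ such that:
\begin{enumerate}
\item the box $H_i=[a_i,z_i]$ has pattern $\pi_i$;
\item the box $R_i=[z_{i-1},a_i]$ has sides longer than $d$ and a tied pattern, and the four strips of width $d$ along its sides are margins;
\item for $1\leq i\leq k$, all points of $\Pi$ in $H_{i-1}^+=[a_{i-1},z_{i-1}+(d,d)]$ lie in $H_{i-1}\cup R_i$, and all those in $H_i^-=[a_i-(d,d),z_i]$ lie in $R_i\cup H_i$.
\end{enumerate}
\end{Proposition}

We use one estimate from the literature: for $|R|$ and $s$ above an absolute constant, the probability that $|L(R)-2|R|^{1/2}|\geq s|R|^{1/6}$ is at most $2e^{-cs^{3/2}}$.
See \cite{LoM,LMR}, and \cite[\S1.2]{BSS} for this formulation.
For boxes of bounded area, $L(R)$ is bounded by a Poisson variable.
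Take a union bound over the boxes with corners in $n^{-1}\Z^2$, and squeeze any other box between two of these.
This shows that, very likely,
\begin{equation}\label{E:Typical}
\bigl|L(R)-2|R|^{1/2}\bigr|\leq\Lambda(1+|R|)^{1/6}\quad\text{for all boxes }R\subseteq\Omega .
\end{equation}
For $j\geq D$ it follows that $L(R)\leq j$ implies $|R|\leq j^2$.
It also follows that $L(R)=j$ implies $2|R|^{1/2}=j+O(\Lambda j^{1/3})$, and in particular $|R|\geq j^2/5$.

\begin{Lemma}\label{L:Straight}
Assume \eqref{E:Typical}.
Let $q_1<\dots<q_\ell$ be a longest chain in $R=[z,e]\subseteq\Omega$, and let $D\leq j\leq\ell$.
Then the slopes of $[z,q_j]$ and of $[q_{\ell+1-j},e]$ are within a factor $2$ of the slope of $R$.
\end{Lemma}

\begin{proof}
By symmetry it suffices to treat $R_j=[z,q_j]$, for which $L(R_j)=j$.
Let $R^+=R_{2j}$ if $2j\leq\ell$, and $R^+=R$ otherwise.
Let $R'$ be the box from $q_j$ to the top corner of $R^+$.
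Then $L(R_j)+L(R')\geq L(R^+)$, and all three areas are at most $4j^2$.
So \eqref{E:Typical} gives $|R^+|^{1/2}-|R_j|^{1/2}-|R'|^{1/2}\leq O(\Lambda j^{1/3})$.
Let $\alpha$ and $\beta$ be the ratios of the widths and of the heights of $R_j$ and $R^+$.
The left-hand side equals
\[
\tfrac12|R^+|^{1/2}\Bigl(\bigl(\sqrt\alpha-\sqrt\beta\bigr)^2+\bigl(\sqrt{1-\alpha}-\sqrt{1-\beta}\bigr)^2\Bigr).
\]
Since $\alpha\beta\geq1/20$ and $\alpha,\beta\leq1$, we get $|\log(\beta/\alpha)|=O(\Lambda^{1/2}j^{-1/3})$.
The sum of these errors over $j,2j,4j,\dots$ is $O(\Lambda^{-1/2})$.
\end{proof}

Tied boxes are found as follows.
Fix $z\in\mathbb R^2$.
The \emph{level} of a point $q\in\Pi$ with $q>z$ is $L([z,q])$; each level is a decreasing sequence of points.
Colour a point of level $1$ red if it lies above the line of slope $1$ through $z$, and blue otherwise.
A point of level $\ell>1$ inherits the colour of its \emph{parent}, the leftmost point of level $\ell-1$ to its south-west.
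Passing to parents weakly preserves the order from left to right, so on each level the red points precede the blue ones.
Almost surely both colours occur on each level, as one sees by looking at thin strips along the two sides of the quadrant.

Let $e_\ell=e_\ell(z)$ have the height of the last red point of level $\ell$ and the abscissa of the first blue one.
These two points are the only ones of level $\geq\ell$ in $[z,e_\ell]$.
Together with their ancestors they form two disjoint chains of length $\ell$.
Hence \emph{the pattern of $[z,e_\ell]$ is tied}.
Note that $e_\ell\leq e$ if and only if $[z,e]$ contains points of level $\ell$ of both colours.
So $e_\ell\leq e_{\ell+1}$, and the event $\{e_\ell\leq e\}$ depends only on $\Pi\cap[z,e]$.

Call $z$ \emph{clear} if $[z,z+(1,1)]$ contains no point of $\Pi$.

\begin{Lemma}\label{L:Tied}
Assume \eqref{E:Typical}. Let $z\in[0,\sqrt n/2]^2$ be clear, let $J\leq\ell\leq n^{1/5}$, and put $R=[z,e_\ell]$.
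\begin{enumerate}
\item The box $R$ lies in $\Omega$, and its sides have lengths between $\ell/(4D)$ and $2D\ell$.
\item The four strips of width $d$ along its sides are margins.
\item If $\ell>J$, then $e_\ell\geq e_{\ell-J}+(2d,2d)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) As $z$ is clear, the red chain starts at least $1$ above $z$, and the blue chain at least $1$ to its right.
So if $R\not\subseteq\Omega$, then $|R\cap\Omega|\geq\sqrt n/2>\ell^2$, contradicting $L(R)=\ell$.
The box from $z$ to the $D$-th red point has height at least $1$ and area at most $D^2$, so its slope is at least $D^{-2}$.
Arguing in the same way with the blue chain, Lemma~\ref{L:Straight} shows that the slope of $R$ lies between $1/(2D^2)$ and $2D^2$.
Now use $\ell^2/5\leq|R|\leq\ell^2$.

(b) We treat the left strip; the others are the same.
Let $R'$ be the rest of $R$, and suppose that $L(R')\geq\ell-1$.
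The sides of $R$ exceed $2d$, so the slope of $R'$ is within a factor $2$ of that of $R$.
Let $q$ be the $D$-th point of a longest chain in $R'$.
The box from the bottom corner of $R'$ to $q$ has area at least $D^2/5$ and, by Lemma~\ref{L:Straight}, slope at least $1/(8D^2)$.
Its height is therefore at least $1/7$.
So $[z,q]$ has area at least $d/7>(2D)^2$, and contains a chain of more than $2D$ points ending at $q$.
This gives $L(R)>L(R')+D$, a contradiction.

(c) Let $q$ be the point of level $\ell-J$ on the red chain.
The box $[q,e_\ell]$ has area at least $J^2/5$ and slope at least $1/(4D^2)$, so its height is at least $2d$.
Since $q$ is red, it is at least as high as $e_{\ell-J}$.
The blue chain gives the other coordinate.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Field}]
For $a\in\mathbb R^2$, let $a'$ be the least point of the grid $d^{-1}\Z^2$ with $a'\geq a+(1/d,1/d)$.
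Let $\pi$ be a permutation of size at most $26$.
Say that $a$ is \emph{fertile for $\pi$} if $H=[a,a']$ has pattern $\pi$, the point $a'$ is clear, and $\Pi$ misses the four strips of length $d$ which prolong $H$ to the left, right, top and bottom.
These regions have disjoint interiors.
The sides of $H$ lie between $1/d$ and $2/d$, so the regions required to be empty have total area at most $9$.
Hence a fixed point $a$ is fertile with probability at least $\eta=c_0d^{-52}$, for an absolute constant $c_0>0$.
This event depends only on points which are south-west of $a+(2d,2d)$ but not south-west of $a$.

Put $M=\lceil\Lambda/\eta\rceil$, and fix $z$ and $\pi$.
Consider the event that the corners $e_J,e_{2J},\dots,e_{MJ}$ increase by at least $(2d,2d)$ at each step, but none of them is fertile for $\pi$.
The quadrant south-west of $e_{iJ}$ is a stopping set.
Given the points in it, the points outside it therefore still form a Poisson process \cite{Zu}.
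The points in it determine the earlier corners and, if these are separated as stated, whether they are fertile.
So the event has probability at most $(1-\eta)^M\leq e^{-\Lambda}$.
Very likely, then, it fails for all grid points $z\in\Omega$ and all $\pi$.
It is also very likely that \eqref{E:Typical} holds and that one of the points $(j,j)$, with $0\leq j\leq\Lambda$ an integer, is clear.
Assume all of this.

By Lemma~\ref{L:Tied}(c), for each clear grid point $z\in[0,\sqrt n/2]^2$ and each $\pi$, some corner $a=e_{iJ}(z)$ with $1\leq i\leq M$ is fertile for $\pi$.
Then $a'$ is again a clear grid point.
By Lemma~\ref{L:Tied}(a), it exceeds $z$ in each coordinate by at most
\[
2DMJ+1=O(\Lambda D^{108})=O(\log^{650}n).
\]
Start at a clear point $(j,j)$, and repeat this step for $\pi_0,\pi_1,\dots,\pi_k$.
This produces points $a_i$ and $z_i=a_i'$, which never leave $[0,\sqrt n/2]^2$.
Conditions (a) and (c) hold by fertility, and (b) by Lemma~\ref{L:Tied}.
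\end{proof}

\section{The harvest}\label{S:Harvest}

We combine the last two sections in one statement, from which the main theorems follow.

\begin{Proposition}\label{P:Harvest}
A uniformly random $x\in\Sn_n$ very likely has the following property.
Let $(u,w)$ be any pair with joints $t_1<\dots<t_k$, where $1\leq k\leq\sqrt n/(\log n)^{651}$, which cut the values into intervals of sizes between $8$ and $26$.
Then $(x,x')\approx(u,w)$ for some $x'\in\Sn_n$.
\end{Proposition}

\begin{proof}
Realise $x$ as the pattern of $\Pi\cap\Omega$, and assume the conclusion of Proposition~\ref{P:Field}.
Apply it to the patterns $\pi_0,\dots,\pi_k$ formed by the entries of $u$ in the $k+1$ intervals of values.
Let $\sigma_i$ be the pattern of $R_i$.
The windows of the joints are disjoint, and grafting at one joint preserves the others.
So $k$ applications of Proposition~\ref{P:Graft} give
\[
(u,w)\approx(u',w'),\qquad u'=\pi_0\oplus\sigma_1\oplus\pi_1\oplus\dots\oplus\sigma_k\oplus\pi_k .
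\]
Let $\mathcal S$ be the union of the boxes $H_0^+,R_1,H_1^-,H_1^+,R_2,\dots,R_k,H_k^-$.
By Proposition~\ref{P:Field}(c), $u'$ is the pattern of $\Pi\cap\mathcal S$.
Draw $w'$ using the same sets of horizontal and vertical coordinates.

We claim that all points of $w'$ lie in $\mathcal S$.
A point outside all windows lies in some $H_i$, by the definition of a joint.
In the $i$-th window, the first four positions and the low values belong to $\pi_{i-1}$.
By Proposition~\ref{P:Graft}(a) and (b), a point using one of them lies in $H_{i-1}^+$.
Likewise, a point using one of the last four positions or a high value lies in $H_i^-$.
The other points of the window lie in $R_i$. This proves the claim.

Along our list of boxes, both the bottom and the top corners increase, and consecutive boxes meet.
So $\mathcal S$ is a staircase: for any $c\notin\mathcal S$, the quadrant north-west of $c$ or the quadrant south-east of $c$ misses $\mathcal S$.
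In the first case, $r_{u'}(c)$ and $r_{w'}(c)$ both count the horizontal coordinates left of $c$.
In the second, both count the vertical coordinates below $c$.
Thus $r_{u'}=r_{w'}$ outside $\mathcal S$, and adding common points does not change this.
By Lemma~\ref{L:Rules}(b), we may add the remaining points of $\Pi\cap\Omega$ to both permutations, one at a time.
This turns $u'$ into $x$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:Torsion}, \ref{T:Perverse} and \ref{T:Lusztig}]
Take $C=652$, and let $n$ be large.
For each prime $p\leq\Xi(n)$ choose $\bi$ as in Lemma~\ref{L:Primes}.
By Lemma~\ref{L:Joints}, the pairs attached to $\Gamma_\bi$ and $\Gamma_\bi^2$ satisfy the hypothesis of Proposition~\ref{P:Harvest}.
By Proposition~\ref{P:Seeds}, a uniform $x\in\Sn_n$ therefore very likely has the following property: for every prime $p\leq\Xi(n)$ there are $x',x''\neq x$ with
\[
\pa_{x,x'}\neq0\qquad\text{and}\qquad\pa_{w_\circ x'',\,w_\circ x}\notin\Z .
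\]
Since $w_\circ x$ is also uniform, very likely for every such $p$ there is $y<x$ with $\pa_{y,x}\notin\Z$.

In each classical type, $W_n$ has a standard parabolic subgroup $\Sn_n$.
A uniform element of $W_n$ is a product $xz$ with $x\in\Sn_n$ uniform and $z$ minimal in $\Sn_nz$.
By \ref{F:interval}, both conclusions pass from $\Sn_n$ to $W_n$, for $G_n$ as well as for its Langlands dual.
The second gives Theorems \ref{T:Torsion} and \ref{T:Perverse} by \ref{F:criteria}.
Finally, by \ref{F:Soergel}, Lusztig's formula for $L_x$ produces the class $\sum_{x'}\pa_{x,x'}(1)\,[L_{x'}]$.
This differs from $[L_x]$ as soon as $\pa_{x,x'}\neq0$ for some $x'\neq x$, which gives Theorem~\ref{T:Lusztig}.
\end{proof}

\begin{Remark}
One can trade primes for speed of convergence.
Fix a large $m\leq n$, and consider a standard parabolic subgroup with $\lfloor n/m\rfloor$ factors $\Sn_m$, as in \cite[\S4]{BT}.
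The components of a uniform element in these factors are independent and uniform, and one good component suffices.
So all three theorems hold for the primes $p\leq\Xi(m)$ with complementary density at most $2^{-\lfloor n/m\rfloor}$.
Taking $m$ constant recovers the exponential decay of \cite{BT}.
\end{Remark}

\begin{Remark}
We have not tried to optimise $C$, and the theorems say nothing in ranks accessible to computation.
The exponent $1/2$ is the limit of the argument given here: the boxes $H_i$ form a chain, and a random permutation has no chain much longer than $2\sqrt n$.
We do not know whether a typical Schubert variety has torsion for all primes up to $e^{cn}$.
Seeds built on trees with many long branches might come closer to this.
\end{Remark}

\end{document}
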